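\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\newcommand{\HH}{\mathbb H}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\N}{\mathcal N}
\newcommand{\q}{\mathfrak q}

\title[A hybrid large sieve for periods]{An Optimal Hybrid Large Sieve Inequality for Periods of Maa{\ss} Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a cofinite Fuchsian group, Lekkas and Voskou proved a large sieve inequality with constant $T+X\delta^{-1}$ for the periods of Maa{\ss} forms along one fixed closed geodesic. We prove an inequality for all primitive closed geodesics of norm at most $Q$ at once, with constant $T+X\delta^{-1}Q/\log Q$, and we show that this is the exact order of magnitude. The result is uniform in the weight, and it depends on the group only through a spectral gap and a gap in the traces.
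\end{abstract}
\maketitle

\section{Introduction}
The best constant one can expect in a large sieve inequality is the length of the sum plus the size of the family being averaged. A classical case where this is achieved for two averages simultaneously is the following.

\begin{theorem}[Gallagher, \cite{Ga}]
For $Q,U\ge1$ and complex numbers $a_n$,
$$\sum_{q\le Q}\ \sum_{\substack{\chi \bmod q\\ \mathrm{primitive}}}\int_{-U}^{U}\Big|\sum_{n\le N}a_n\chi(n)n^{it}\Big|^2dt\ll (N+Q^2U)\sum_{n\le N}|a_n|^2 .$$
\end{theorem}

We prove an inequality of this shape in which closed geodesics take the place of characters. Let $\Gamma\subset G=\mathrm{PSL}_2(\mathbb R)$ be a cofinite Fuchsian group. Let $(u_{0,j})_{j\ge0}$ be an orthonormal basis of the discrete spectrum of $\Gamma\backslash\HH$, with $u_{0,0}$ constant. The eigenvalues are $\lambda_j=1/4+t_j^2$, where $t_j\in[0,\infty)\cup i(0,1/2]$. Let $E_{\mathfrak a,0}(z,s)$ be the Eisenstein series of the cusp $\mathfrak a$. Forms of weight $2m$ are obtained from
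$$u_{m+1,j}=\frac{i}{\sqrt{\lambda_j+m^2+m}}\Big((z-\bar z)\frac{\partial}{\partial z}+m\Big)u_{m,j}\qquad(j\ge1),$$
and $E_{\mathfrak a,m}$ is defined in the same way.

The letter $l$ denotes a primitive oriented closed geodesic, and $N(l)=e^{\len(l)}$ is its norm. After conjugating $\Gamma$ so that $l$ runs up the imaginary axis, we define the \emph{period} $\hat u_{m,j}(l)=\int_l u_{m,j}\,ds$, and similarly $\hat E_{\mathfrak a,m}(l,s)$. Put
\begin{align*}
S_m(l,x)&=\sum_{j\ge1,\ |t_j|\le T}a_jx^{it_j}\hat u_{m,j}(l)+\frac1{4\pi}\sum_{\mathfrak a}\int_{-T}^Ta_{\mathfrak a}(t)x^{it}\hat E_{\mathfrak a,m}(l,\tfrac12+it)\,dt,\\
\|\mathbf a\|_*^2&=\sum_{j\ge1,\ |t_j|\le T}|a_j|^2+\frac1{4\pi}\sum_{\mathfrak a}\int_{-T}^T|a_{\mathfrak a}(t)|^2dt .
\end{align*}
Building on Chamizo's inequality \cite{Ch} for values of Maa{\ss} forms, Lekkas and Voskou obtained the following result.

\begin{theorem}[Lekkas--Voskou, \cite{LV}]\label{thmLV}
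Let $m\ge0$ and $T,X>1$. If $x_1,\dots,x_R\in[X,2X]$ and $|x_\nu-x_\mu|>\delta$ for $\nu\ne\mu$, then
$$\sum_{\nu=1}^R|S_m(l,x_\nu)|^2\ll_{\Gamma,l}(T+X\delta^{-1})\|\mathbf a\|_*^2 .$$
\end{theorem}

This is the form used in \cite{LP} and \cite{Vo} to count common perpendiculars in mean square. The geodesic is fixed, and the dependence on it is not specified. In the opposite direction, the periods of a fixed function over varying geodesics are studied in \cite{La,CS,LRS,CN,JPZ}. We know of no earlier large sieve inequality in which both the form and the geodesic vary.

Fix $0<\eta<1$ such that
\begin{equation}\label{gap}
\lambda_j\ge\eta\ \text{ for all }j\ge1,\qquad \big||\tr\gamma|-2\big|\notin(0,\eta)\ \text{ for all }\gamma\in\Gamma .
\end{equation}
Every cofinite group admits such an $\eta$. Our main result is as follows.

\begin{theorem}\label{main}
Let $m\ge0$, $T,X>1$, $Q\ge2$ and $0<\delta\le X$. If $x_1,\dots,x_R\in[X,2X]$ and $|x_\nu-x_\mu|>\delta$ for $\nu\neq\mu$, then
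\begin{equation}\label{maineq}
\sum_{N(l)\le Q}\frac1{\len(l)}\sum_{\nu=1}^R|S_m(l,x_\nu)|^2\ll\Big(T+\frac X\delta\cdot\frac Q{\log Q}\Big)\|\mathbf a\|_*^2 ,
\end{equation}
where the implied constant depends only on $\eta$.
\end{theorem}

\begin{theorem}\label{sharp}
Fix $\Gamma$ and let $m=0$. For all sufficiently large $T$ and $Q$, all $X>1$ and all $0<\delta\le X$, there are admissible points $x_\nu$ and coefficients $\mathbf a\ne0$ for which the two sides of \eqref{maineq} have the same order of magnitude.
\end{theorem}

By the prime geodesic theorem there are about $Q/\log Q$ geodesics in \eqref{maineq}. The second term is therefore the largest possible number of pairs $(l,x_\nu)$. Summing Theorem \ref{thmLV} over $l$, even with the best dependence on $l$, would multiply the term $T$ by $Q/\log Q$ as well.

\begin{remark}
Theorem \ref{thmLV} is the case of bounded $Q$. The condition $\delta\le X$ costs nothing, as otherwise $R=1$. We omit the constant eigenfunction because its periods do not oscillate; for fixed $l$ it can be put back trivially. By Selberg's bound $\lambda_j\ge 3/16$, the constant in \eqref{maineq} is absolute for congruence subgroups of $\mathrm{PSL}_2(\mathbb Z)$.
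\end{remark}

\subsection{Preliminaries}
We put $L=\log Q$ and assume, as we may, that $Q$ is large in terms of $\eta$. The letters $c$ and $C$ denote sufficiently small and sufficiently large positive constants. We fix a small absolute constant $\kappa>0$.

We abbreviate $S_m(l,x)=\int a\,x^{it}\hat u_m(l)\,d\varpi$, where $u_m$ runs over both kinds of eigenfunctions and $\lambda=1/4+t^2$. The spectral theorem gives $\|\int a\,u_m\,d\varpi\|_2\le\|\mathbf a\|_*$. It is shown in \cite[\S1, \S4]{LV} that
$$\hat u_{m+2}(l)=-\sqrt{\frac{\lambda+m^2+m}{\lambda+m^2+3m+2}}\;\hat u_m(l),$$
and that $\sqrt\lambda\,\hat u_1(l)$ is the integral over $l$ of the left normal derivative of $u_0$. The factor above is at most $1$ in modulus and independent of $l$. So we only need to treat $m\in\{0,1\}$.

Let $\V$ be the set of oriented lifts to $\HH$ of the geodesics with $N(l)\le Q$. We call its elements \emph{axes}, and we identify $l$ with a $\Gamma$-orbit in $\V$. For $v\in l$, let $\gamma_v$ be the generator of the stabilizer $\Gamma_v$ that translates in the direction of $v$. Put $\len(v)=\len(l)$ and $\sigma(v)=N(l)^{-1/2}$. By \eqref{gap}, $\len(v)\gg1$.

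If $g,g'\in G$ carry the imaginary axis to $v,v'$ and $h=g^{-1}g'$, put $B(v,v')=h_{11}h_{22}+h_{12}h_{21}$. Then $B=\cos\theta$ if the axes cross at angle $\theta$, and $B=\pm\cosh\theta$ if they are disjoint at distance $\theta$. Reversing one axis changes the sign of $B$.

We identify $(\alpha,\beta)\in[-\kappa,\kappa]^2$ with the geodesic $v$ from $\alpha$ to $1/\beta$. It is the image of the imaginary axis under $g_v=(1-\alpha\beta)^{-1/2}\left(\begin{smallmatrix}1&\alpha\\ \beta&1\end{smallmatrix}\right)$, and
\begin{equation}\label{B}
B(v,v')=1+\frac{2\,\Pi(v,v')}{(1-\alpha\beta)(1-\alpha'\beta')},\qquad \Pi(v,v'):=(\alpha-\alpha')(\beta-\beta').
\end{equation}
A \emph{chart} is the set $\V_0$ of axes that lie in this square after $\Gamma$ has been conjugated by some $g\in G$. Distances $|v-v'|$ in a chart are Euclidean. Since \eqref{gap} is invariant under conjugation, all estimates will be uniform in the chart.

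To each parabolic fixed point we attach the horoball that becomes $\{\Im z>1\}$ when its stabilizer is generated by $z\mapsto z+1$. These horoballs are disjoint, by Shimizu's lemma. Let $\log\hgt(z)$ be the distance from $z$ to the complement of their union, so that $\hgt\equiv1$ for cocompact groups. The following facts are immediate.
\begin{itemize}
\item[(H1)] If $\hgt(z)\hgt(z')>e^{\operatorname{dist}(z,z')}$, then $z$ and $z'$ lie in the same horoball.
\item[(H2)] A parabolic element of $\Gamma$ moves $z$ by $\gg1/\hgt(z)$.
\item[(H3)] On an axis $v$ we have $\hgt\le1/\sigma(v)$, because each period of $v$ leaves the horoballs.
\end{itemize}

We also need one result from harmonic analysis. Let $\N$ be a compact piece of a non-degenerate quadratic cone in $\mathbb R^3$, away from the vertex. Cover the unit neighbourhood of $\Lambda\N$ by the usual $\Lambda\times\Lambda^{1/2}\times1$ boxes. For each box, tile $\mathbb R^3$ by dual \emph{planks} $P$ of size $\Lambda^{-1}\times\Lambda^{-1/2}\times1$. A function $F$ with Fourier support in this neighbourhood has a wave packet decomposition
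\begin{equation}\label{packets}
F=\sum_Pc_P\phi_P,\qquad \sum_P|c_P|^2\ll\Lambda^{3/2}\|F\|_2^2 .
\end{equation}
Here $\phi_P$ is bounded, decays rapidly away from $P$, and has Fourier support in the doubled box. The refined decoupling inequality for the cone reads as follows after rescaling.

\begin{theorem}[Gan--Guo--Guth--Harris--Maldague--Wang, \cite{GGG}; see {\cite[Thm A.1]{Ha2}}]\label{dec}
Let $\epsilon>0$ and let $\epsilon'>0$ be sufficiently small. Let $\mathbb W$ be a set of planks whose dilates $\Lambda^{\epsilon'}P$ meet the unit ball, with $1\le|c_P|\le2$. Let $Z$ be a union of $\Lambda^{-1}$-balls in the unit ball, each meeting at most $M$ of the dilates $2\Lambda^{\epsilon'}P$, $P\in\mathbb W$. Then
$$\int_Z\Big|\sum_{P\in\mathbb W}c_P\phi_P\Big|^6\ll_{\epsilon,\epsilon'}\Lambda^{\epsilon-3/2}M^2|\mathbb W| .$$
\end{theorem}

\subsection{Summary}
For large $t$, the quantity $x^{it}\hat u_m(l)$ can be recovered from integrals of $u_0$ over curves equidistant from $l$. By duality, as in \cite{Ch} and \cite{LV}, the problem becomes one of almost orthogonality for Huber series concentrated on these curves.

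In Section \ref{secspacing} we describe the spacing of the axes. Separation of closed geodesics is a classical tool (see for instance \cite{ELMV}), but cusps create large clusters, whose structure we need. In Section \ref{sectang} we bound the tangencies among our curves. For $n$ curves we need a power saving over $n^{1/2}$ tangencies per curve, which is the exponent in Wolff's work on circles \cite{Wo}. Maldague and Ortiz \cite{MO} first passed this exponent, for well-spaced circles, by means of refined decoupling. We use the same tool, together with Wolff's planks and the division into rich and poor wave packets from \cite{GIOW,GGG,Ha1}. Our configurations are anisotropic and clustered, and we need operator norms, so the count has to be proved afresh. Section \ref{sechuber} establishes the almost orthogonality. In Section \ref{secproof} we treat small spectral parameters by mixing of the geodesic flow, and we prove Theorems \ref{main} and \ref{sharp}.

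\section{Spacing of Closed Geodesics}\label{secspacing}
Fix a chart $\V_0$. For $v\in\V_0$ put $z_\pm(v)=g_v(i\sigma(v)^{\mp1})$. Then $\gamma_vz_-=z_+$, so we may define
$$k(v)=\hgt(z_-(v))=\hgt(z_+(v))\le1/\sigma(v).$$

\begin{lemma}\label{pairs}
Let $v\ne v'$ lie in $\V_0$, and let $s=|v-v'|$. Write $\gamma,\sigma,k$ and $\gamma',\sigma',k'$ for the quantities attached to $v$ and $v'$.
\begin{enumerate}
\item[\textup{(a)}] We have $|\Pi(v,v')|\gg(\sigma\sigma')^2$. In particular $s\gg1/Q$.
\item[\textup{(b)}] If $\gamma^{-1}\gamma'$ is parabolic, then $0<\Pi(v,v')\ll\sigma^2+\sigma'^2$.
\item[\textup{(c)}] If $kk'\sigma\sigma'\ge C(s^2+\sigma^2+\sigma'^2)$, then $\gamma^{-1}\gamma'$ is parabolic.
\item[\textup{(d)}] If $|\len(v)-\len(v')|\le c$ and $s\le c\sigma$, then $\gamma^{-1}\gamma'$ is parabolic and $s\gg\sigma/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A matrix computation gives
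$$\tr[\gamma,\gamma']-2=\tfrac14(\sigma^{-1}-\sigma)^2(\sigma'^{-1}-\sigma')^2(B^2-1).$$
By \eqref{B}, this has the sign and the order of magnitude of $\Pi/(\sigma\sigma')^2$. It is non-zero, since distinct axes of a discrete group cannot share exactly one endpoint. Now (a) follows from \eqref{gap}.

For (b), choose lifts to $\mathrm{SL}_2(\mathbb R)$ with $\tr\gamma^{-1}\gamma'=2$. Fricke's identity gives $\tr[\gamma,\gamma']-2=(\tr\gamma-\tr\gamma')^2\ll\sigma^{-2}+\sigma'^{-2}$.

For (c), note that $z_-(v)$ and $1/\overline{z_+(v)}$ are at bounded hyperbolic distance from $\alpha+i\sigma$ and $\beta+i\sigma$ respectively. Hence
$$\exp\operatorname{dist}(z_\pm(v),z_\pm(v'))\ll(s^2+\sigma^2+\sigma'^2)/(\sigma\sigma').$$
By (H1), the two points $z_-$ lie in one horoball, and so do the two points $z_+$. Thus $\gamma^{-1}\gamma'\neq1$ preserves a horoball.

For (d), let $h=g_v^{-1}g_{v'}$, so that $h_{12},h_{21}\ll s$. Let $g=g_v\operatorname{diag}(\sigma^{1/2},\sigma^{-1/2})$, so that $gi=z_-(v)$. Then
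$$g^{-1}\gamma^{-1}\gamma'g=\begin{pmatrix}h_{11}h_{22}\frac{\sigma}{\sigma'}-h_{12}h_{21}\sigma\sigma'&-h_{11}h_{12}(\frac1{\sigma'}-\sigma')\\[2pt] h_{21}h_{22}(\frac1{\sigma'}-\sigma')&h_{11}h_{22}\frac{\sigma'}{\sigma}-\frac{h_{12}h_{21}}{\sigma\sigma'}\end{pmatrix}.$$
The trace is within $\eta$ of $2$, so it equals $2$. The matrix is therefore the identity plus a nilpotent matrix. The off-diagonal entries of the latter are $O(s/\sigma)$, and hence so are all its entries. So $\gamma^{-1}\gamma'$ moves $z_-(v)$ by $O(s/\sigma)$, and (H2) gives $s\gg\sigma/k$.
\end{proof}

We cut $(0,L]$ into intervals of length $c$, with $c$ as in (d), and so divide the axes into $O(L)$ \emph{length classes}.

\begin{lemma}\label{families}
The chart $\V_0$ splits into $O(L^2)$ \emph{families}. Each family has parameters $\sigma\ge Q^{-1/2}$ and $1\le k\le1/\sigma$, and its members satisfy $\sigma(v)\asymp\sigma$, $k(v)\asymp k$. It is a union of \emph{chains} $v_1,v_2,\dots$ with the following properties.
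\begin{enumerate}
\item[\textup{(i)}] Each chain has diameter at most $k\sigma$, and different chains are at least $k\sigma$ apart.
\item[\textup{(ii)}] Both coordinates increase along a chain. Moreover $|v_i-v_j|\gg|i-j|\sigma/k$ and $\Pi(v_i,v_j)\ll\sigma^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a length class and a dyadic range for $k(v)$, and let $\sigma,k$ be the least values that occur. If two of these axes are within $ck\sigma$ of each other, then $\gamma^{-1}\gamma'$ is parabolic. This follows from Lemma \ref{pairs}(c) for large $k$ and from (d) for bounded $k$. Cut the chart into squares of side $ck\sigma/2$. Colour them with $O(1)$ colours, so that squares of one colour are $k\sigma$ apart. A colour defines a family and a square defines a chain. By (b), a chain can be ordered so that both coordinates increase. By (d), consecutive members are $\gg\sigma/k$ apart.
\end{proof}

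In particular a chain has $O(k^2)$ members. The number of members of a family in a disc of radius $s\ll1$ is therefore
\begin{equation}\label{disc}
\ll1+sk/\sigma+s^2/\sigma^2\ll1+Qs .
\end{equation}
For large discs we need a bound with no logarithmic loss.

\begin{lemma}\label{count}
If $Q^{-1/10}\le s\le1$, a square of side $s$ contains $O(Qs^2)$ elements of $\V_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{pairs}(a), there are $O(Q^{1/2})$ axes in $\V_0$ with $\sigma(v)\gg Q^{-1/8}$. Now fix a length class that meets the square, with $\sigma(v)\asymp\sigma\le Q^{-1/8}$. Put $h_-(\alpha)=\hgt(\alpha+i\sigma)$ and $h_+(\beta)=\hgt(1/(\beta-i\sigma))$. Consider the square of side $c\sigma$ centred at an axis $v$ of the class. On it $h_-\asymp h_+\asymp k(v)$. By Lemma \ref{pairs}(b) and (d), it contains $O(k(v))$ axes of the class. So the class contributes
\begin{equation}\label{classcount}
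\ll\sigma^{-2}\sum_kk\,\mu_-(k)\mu_+(k).
\end{equation}
Here $k\ll1/\sigma$ runs over powers of $2$, and $\mu_\pm(k)$ is the measure of the set where $h_\pm\asymp k$ inside a fixed interval of length at most $2s$ in $[-2\kappa,2\kappa]$.

At most one horoball contains $i$. The reflection $z\mapsto1/\bar z$ interchanges $\alpha$ and $\beta$, so we may assume that this horoball is not based in $(-1,1)$. We claim that
\begin{equation}\label{mu}
\mu_-(k)\ll s/k+(\sigma/k)^{1/2},\qquad \mu_+(k)\ll k^{-1/2}.
\end{equation}
This is trivial for bounded $k$, so let $k$ be large. By (H3) we have $\hgt(i)\ll1/\sigma$. Hence a horoball based at $\infty$ does not contribute. In a horoball with base $\xi\in\mathbb R$ and diameter $d$ the height is $d\,\Im z/|z-\xi|^2$, and thus $d\ll(1+\xi^2)/\sigma$. If $h_-(\alpha)\gg k$ in this horoball, then
$$d\gg k\sigma,\qquad|\alpha-\xi|\ll(d\sigma/k)^{1/2}\ll d.$$
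For large $k$ this forces $|\xi|<1$, and then $d\le2$ because the horoball does not contain $i$. Disjoint horoballs of diameter $\asymp d$ have bases $\gg d$ apart. Therefore
$$\mu_-(k)\ll\sum_{d\ \mathrm{dyadic}}(1+s/d)(d\sigma/k)^{1/2},$$
summed over $k\sigma\ll d\ll1$. The same bound holds for $\mu_+(k)$ with $k\sigma\ll d\ll1/\sigma$. This proves \eqref{mu}.

Since also $\sum_k\mu_+(k)\ll s$, the expression \eqref{classcount} is $O(s^2\sigma^{-2}+L\sigma^{-3/2})$. Summing over the length classes gives $O(Qs^2+LQ^{3/4})$, as required.
\end{proof}

\section{Estimates for Tangencies}\label{sectang}
Let $D\ge1$, and let $Y\subset[-3\kappa^2,3\kappa^2]$ be a $1/D$-separated set. Put
$$n=DQ,\qquad\Lambda_0=\max(D,Q^{1/2})\ge n^{1/3},\qquad\Delta_0=n^{-14/27}.$$
In this section $\lesssim$ means $\ll$ up to a factor $O_\epsilon(n^\epsilon)$, for every $\epsilon>0$.

Fix a chart $\V_0$ and an absolute constant $C_0\ge10$. For $\Delta>0$ we define a symmetric matrix $\A(\Delta)$ indexed by $\V_0\times Y$. Write $r=|y-y'|$. The entry at $(v,y),(v',y')$ is $r^{-1/2}$ if
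\begin{equation}\label{tangent}
r>0,\qquad r/C_0\le|\alpha-\alpha'|,\,|\beta-\beta'|\le C_0r,\qquad|\cosh r-B(v,v')|\le r\Delta,
\end{equation}
and it is $0$ otherwise. The last condition says that the curves at signed distance $y$ from $v$ and $y'$ from $v'$ are nearly tangent. We use a few absolute values of $C_0$, and $\kappa$ is small in terms of these.

\begin{proposition}\label{tang}
The operator norm of $\A(\Delta)$ satisfies
\begin{enumerate}
\item[\textup{(a)}] $\|\A(\Delta)\|\ll L^2n(\Delta+1/\Lambda_0)$ for all $\Delta>0$;
\item[\textup{(b)}] $\|\A(\Delta)\|\lesssim(1+Q\Delta)\,n^{13/27}$ for $\Delta\le\Delta_0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of \textup{(a)}]
We bound the sum of the row $(v,y)$ in two ways. First, each $v'$ allows $O(1+D\Delta)$ values of $y'$. By \eqref{disc} and Lemma \ref{pairs}(a), $\sum_{v'\ne v}|v-v'|^{-1/2}\ll L^2Q$. So the row sum is $O(L^2n(\Delta+1/D))$.

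Secondly, fix $y'$ and a family. We claim that \eqref{tangent} has
\begin{equation}\label{solutions}
\begin{gathered}
O(1+\Delta k/\sigma)\ \text{ solutions $v'$ in each chain},\\
O(Q^{1/2}+Q\Delta)\ \text{ solutions $v'$ in the family}.
\end{gathered}
\end{equation}
If $r\ll\Delta$, this follows from Lemma \ref{families} and \eqref{disc}. Otherwise $B>1$, and $v'$ lies in one of two squares on which $\alpha'-\alpha$ and $\beta'-\beta$ have the same sign. On each square, \eqref{B} shows that $\partial B/\partial\alpha'$ and $\partial B/\partial\beta'$ have the same sign and size $\asymp r$. Hence the solutions in one chain and one square form a set of diameter $O(\Delta)$, which gives the first claim. All solutions lie within $O(\Delta)$ of two curves of bounded length, so they meet $O((k\sigma)^{-1}+\Delta(k\sigma)^{-2})$ chains. Multiplying by $\min(1+\Delta k/\sigma,k^2)$ gives the second claim. As $\sum_{y'\neq y}r^{-1/2}\ll D$, the row sum is $O(L^2n(\Delta+Q^{-1/2}))$.
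\end{proof}

For (b) we pass to Minkowski space. Let $\q(p)=p_3^2-p_1p_2$, and put
$$(e_0,e_1,e_2)=\frac{(1+\alpha\beta,\,2\alpha,\,2\beta)}{1-\alpha\beta},\qquad\Phi(v,y)=\frac{(e_1,\,e_2,\,\sinh y)}{e_0+\cosh y}.$$
We have $e_0^2-e_1e_2=1$ and $B=e_0e_0'-\frac12(e_1e_2'+e_2e_1')$. It follows that
\begin{equation}\label{conformal}
\q\big(\Phi(v,y)-\Phi(v',y')\big)=\frac{2(\cosh(y-y')-B(v,v'))}{(e_0+\cosh y)(e_0'+\cosh y')} .
\end{equation}
In the $C^1$ norm, $\Phi$ is within $O(\kappa)$ of the linear map $(\alpha,\beta,y/2)$. Define
$$\mathsf n_\omega(p)=2p_3-p_1/\omega-\omega p_2,\qquad\mathsf m_\omega(p)=\omega\,\partial_\omega\mathsf n_\omega(p)=p_1/\omega-\omega p_2 .$$
Let $\N=\{\tau\nabla\mathsf n_\omega:|\tau|\asymp|\omega|\asymp1\}$, with absolute implied constants. This is a piece of the cone dual to $\q=0$. Each plank has a direction $\omega$ from a $\Lambda^{-1/2}$-spaced set. On the plank, $\mathsf n_\omega$ varies by $O(\Lambda^{-1})$ and $\mathsf m_\omega$ varies by $O(\Lambda^{-1/2})$.

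\begin{lemma}\label{weighted}
Let $\mathcal F$ be a $c\Delta_0$-separated subset of a family, and let $\X=\Phi(\mathcal F\times Y)$. Suppose that $\Lambda_0\le\Lambda\ll1/\Delta_0$ and that $\widehat F$ is supported in the unit neighbourhood of $\Lambda\N$. Then
$$\sum_{p\in\X}|F(p)|^2\lesssim n\Lambda^{1/2}\|F\|_2^2 .$$
\end{lemma}

\begin{proof}
Decompose $F$ as in \eqref{packets}. It is enough to show that
\begin{equation}\label{weak}
\Big(\sum_{p\in\X'}|F(p)|\Big)^2\lesssim|\X'|\,\frac n\Lambda\sum_P|c_P|^2\qquad\text{for every }\X'\subset\X .
\end{equation}
Indeed, we may then take for $\X'$ the $j$ points where $|F|$ is largest and sum over $j$, losing a logarithm.

Let $P^*=\Lambda^{2\epsilon'}P$, where $\epsilon'$ is arbitrarily small and $\Lambda$ may be assumed large. The contribution of $\phi_P$ outside $P^*$ is negligible. Call $p,p'\in\X$ \emph{close} if $|p-p'|\le\Lambda^{3\epsilon'-1}$, and \emph{distant} otherwise. Since $\Lambda\ge\Lambda_0$, a ball of radius $1/\Lambda$ involves $O(1)$ values of $y$ and $O(1)$ chains. Chains are monotone, so each point is close to at most $H$ points, where $H\lesssim(\Lambda\Delta_0)^{-1}$.

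\emph{Step 1: a partition of $\X$.} If $D\sigma\le1$, we group the points according to $y$. If $D\sigma>1$, we cut $[-1,1]$ into intervals of length $ck\sigma$. We then group $\Phi(v,y)$ according to the interval containing $y$ and the index of $v$ in its chain modulo $\lceil k/c\rceil$. In both cases there are at most $J$ groups, where
$$J\asymp\min(D,1/\sigma)\le n^{1/3}.$$

Let $p=\Phi(v,y)$ and $p'=\Phi(v',y')$ be distant points of one group, and let $s=|p-p'|$. Suppose that $\mathsf n_\omega(p-p')\ll\Lambda^{2\epsilon'-1}$. Then
\begin{align*}
y-y'&=(\alpha-\alpha')/\omega+\omega(\beta-\beta')+O(\kappa s),\\
\mathsf m_\omega(p-p')&=(\alpha-\alpha')/\omega-\omega(\beta-\beta')+O(\kappa s).
\end{align*}
In particular $|v-v'|\asymp s$. These relations also show that
\begin{equation}\label{transverse}
|\mathsf m_\omega(p-p')|\gg s
\end{equation}
whenever $|y-y'|/s$ or $|\Pi(v,v')|/s^2$ is sufficiently small. We check that this always happens, and we count the possible $p'$ at distance $\asymp s$ from a given $p$.

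If $D\sigma\le1$, then $y=y'$, so \eqref{transverse} holds and $\Pi(v,v')<0$. Thus $v$ and $v'$ lie in different chains and $s\gg k\sigma$. There are $O(s^2/\sigma^2)$ choices of $p'$.

Let $D\sigma>1$. If $v,v'$ lie in different chains, then $|y-y'|\le ck\sigma\ll cs$. If they lie in the same chain, then $s\gg\sigma/c$ and $\Pi(v,v')\ll\sigma^2\ll c^2s^2$. Either way \eqref{transverse} holds and $s\gg\sigma$. For $s\le k\sigma$ there are $O(s/\sigma)$ choices of $v'$ and $O(Ds)$ choices of $y'$. For $s>k\sigma$ these numbers are $O(s^2/(k\sigma^2))$ and $O(Dk\sigma)$.

In all cases there are $O(ns^2/J)$ choices of $p'$. By \eqref{transverse}, the admissible $\omega$ for a given pair fill $O(1)$ intervals of length $\lesssim(\Lambda s)^{-1}$. Also, the pair lies in a common $P^*$ only if $s\lesssim\Lambda^{-1/2}$. It therefore lies in $\lesssim\Lambda^{-1/2}/s$ of them. Let $e(P)$ count the ordered distant pairs in $\X'\cap P^*$ whose two points lie in the same group. Summing over dyadic $s$, we obtain
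\begin{equation}\label{eP}
\sum_Pe(P)\lesssim\frac{|\X'|\,n}{J\Lambda}.
\end{equation}

\emph{Step 2: rich planks.} Put $\mu(P)=|\X'\cap P^*|$, and call $P$ rich if $\mu(P)\ge2JH$. Cauchy--Schwarz over the groups gives $\mu(P)^2\le J(H\mu(P)+e(P))$. Hence $\mu(P)^2\le2Je(P)$ for rich $P$. By \eqref{eP},
$$\Big(\sum_{P\ \mathrm{rich}}|c_P|\mu(P)\Big)^2\lesssim|\X'|\,\frac n\Lambda\sum_P|c_P|^2,$$
so the rich planks satisfy \eqref{weak}.

\emph{Step 3: the other planks.} After dyadic decompositions and rescaling, we may consider $F_1=\sum_{P\in\mathbb W}c_P\phi_P$, where $1\le|c_P|\le2$ and $\mu(P)<2JH$. We may also restrict to the set $\X''$ of those $p\in\X'$ that lie in $\asymp M$ of the $P^*$ with $P\in\mathbb W$. Then $M|\X''|\ll JH|\mathbb W|$.

As $F_1$ has frequencies $O(\Lambda)$, we have $|F_1(p)|^6\ll\Lambda^3\int|F_1|^6$ up to a negligible error, the integral being over the ball of radius $\Lambda^{\epsilon'-1}$ about $p$. These balls overlap at most $H$ times. Theorem \ref{dec} therefore gives $\sum_{\X''}|F_1(p)|^6\lesssim H\Lambda^{3/2}M^2|\mathbb W|$. By H\"older's inequality,
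$$\sum_{p\in\X''}|F_1(p)|^2\lesssim(M|\X''|)^{2/3}(H|\mathbb W|)^{1/3}\Lambda^{1/2}\ll HJ^{2/3}\Lambda^{1/2}|\mathbb W| .$$
Finally $HJ^{2/3}\Lambda^{1/2}\lesssim\Lambda^{-1}\Delta_0^{-3/2}n^{2/9}=n/\Lambda$, and \eqref{weak} follows by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tang}\textup{(b)}]
Note that $n^{13/27}=n\Delta_0$. By (a), we may assume that $\Lambda_0<1/\Delta_0$. In each chain choose a maximal $c\Delta_0$-separated subset, and assign every axis to a nearest chosen axis of its chain. This divides $\A(\Delta)$ into blocks indexed by $\V_1\times Y$, where $\V_1$ is the set of chosen axes. By \eqref{solutions}, each block has row and column sums $O((1+Q\Delta)r^{-1/2})$. Since $r\ge1/D>\Delta_0$, the indices of a non-zero block satisfy \eqref{tangent} with $2C_0$ and $O(\Delta_0)$ in place of $C_0$ and $\Delta$.

Restrict to $\rho\le r<2\rho$, where $\rho\ge1/D$. By \eqref{conformal}, it is enough to prove that the matrix $K(p-p')$ on $\Phi(\V_1\times Y)$ has norm $\lesssim n\Delta_0$, where
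$$K(p)=\rho^{-1/2}\chi(p/\rho)\,\varphi\big(\q(p)/(\rho\Delta_0)\big).$$
Here $\chi\ge0$ is a smooth cutoff to $|p_1|\asymp|p_2|\asymp|p_3|\asymp1$. The function $\varphi\ge0$ is Schwartz, has compactly supported Fourier transform, and is at least $1$ on a sufficiently long interval about $0$.

A dyadic partition of $\widehat\varphi$ gives $K=\Delta_0\sum_\Lambda K_\Lambda$, where $\Lambda=2^j\Lambda_0\ll1/\Delta_0$ with $j\ge0$, and
$$K_\Lambda(p)=\rho^{-1/2}\chi(p/\rho)\,\Lambda\,\varphi_\Lambda\big(\Lambda\q(p)/\rho\big).$$
The $\varphi_\Lambda$ are uniformly Schwartz, and $\widehat\varphi_\Lambda(\tau)$ is supported on $|\tau|\asymp1$ when $\Lambda>\Lambda_0$. We show that each $K_\Lambda$ has norm $\lesssim n$.

The matrix of $K_{\Lambda_0}$ is bounded entrywise by a multiple of $\Lambda_0\sum_{j\ge0}4^{-j}\A(2^j/\Lambda_0)$, with a larger $C_0$. So this case follows from (a).

For $\Lambda>\Lambda_0$ we have $\rho\Lambda\ge1$, and the usual decay estimate for a cone gives
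$$\widehat K_\Lambda(\zeta)\ll\rho\Lambda^{-1/2}\big(1+\rho\operatorname{dist}(\zeta,\Lambda\N)\big)^{-4}.$$
To obtain it, rescale $p$ by $\rho$ and write $\varphi_\Lambda$ as a Fourier integral over $\tau$. The phase in $p$ is a non-degenerate quadratic, so stationary phase gives the factor $(\rho\Lambda)^{-3/2}$. Integration by parts in $\tau$ gives the decay away from the cone.

After enlarging $\N$ slightly, the region $\operatorname{dist}(\zeta,\Lambda\N)\le2^j/\rho$ is covered by $O(8^j/\rho)$ translates of the unit neighbourhood of $\Lambda\N$. Apply the dual form of Lemma \ref{weighted} to each family. It shows that the integral of $|\sum_pb_pe^{ip\cdot\zeta}|^2$ over any such translate is $\lesssim n\Lambda^{1/2}\sum|b_p|^2$. By Fourier inversion, $K_\Lambda$ has norm $\lesssim n$.
\end{proof}

\section{Estimates for Huber Series}\label{sechuber}
Fix a smooth even function $\psi\ge0$ supported in $[-1,1]$, with $\psi(0)>0$ and $\int\psi=1$. Put $\psi_U(w)=U\psi(Uw)$. We assume that $T\ge Q/L$ and set
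$$T_1=Q^{1/200},\qquad\vartheta=T_1^{-1/4},\qquad\Psi=\psi_T-\psi_{T_1}.$$
Let $w_v(z)$ be the signed distance from $z$ to $v$, positive on the left. We consider the following series of Huber type (compare \cite{Hu}):
$$A_{l,y}(z)=\sum_{v\in l}\frac{\Psi(w_v(z)-y)}{\sqrt{\cosh w_v(z)}} .$$

\begin{proposition}\label{gram}
Let $Y=-Y$ be as in Section \ref{sectang}. For any complex numbers $b_{l,y}$,
$$\Big\|\sum_{N(l)\le Q}\sum_{y\in Y}b_{l,y}A_{l,y}\Big\|_2^2\ll\Big(T+\frac nL\Big)\|b\|^2,\qquad\text{where }\ \|b\|^2=\sum_{l,y}\len(l)|b_{l,y}|^2 .$$
\end{proposition}

Write $b_{v,y}=b_{l,y}$ for $v\in l$. Call a pair of axes in a chart \emph{balanced} if $\frac12\le|\alpha-\alpha'|/|\beta-\beta'|\le2$. For such a pair $|v-v'|\asymp\theta$, by \eqref{B}.

\begin{lemma}\label{unfold}
Let $W\ge0$ be a symmetric $\Gamma$-invariant kernel on $\V\times Y$, supported on pairs with $v\ne v'$ and $B\ge0$. Then
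$$\sum_{(v,v')\in\Gamma\backslash\V^2}\ \sum_{y,y'}W(v,y;v',y')\,|b_{v,y}b_{v',y'}|\ll M\|b\|^2$$
under either of the following conditions.
\begin{enumerate}
\item[\textup{(i)}] For every $(v,y)$, the sum of $W$ over $(\Gamma_v\backslash\V)\times Y$ is at most $M\len(v)$.
\item[\textup{(ii)}] The kernel is supported on $\theta\le\kappa/2$, and in every chart its restriction to balanced pairs has norm at most $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use $2|bb'|\le|b|^2+|b'|^2$. For (ii), move the crossing point, or the foot of the common perpendicular, to $i$. The pair becomes $(0,0)$, $(\alpha,\beta)$ with $|\alpha|=|\beta|\le\theta$. So the set of $g\in G$ in whose chart the pair is balanced has measure $\gg1$. Folding the integral over $g$, we bound the sum by a multiple of
$$M\int_{\Gamma\backslash G}\ \sum_{v\text{ in the chart of }g}\ \sum_y|b_{v,y}|^2\,dg .$$
Modulo $\Gamma_v$, the set of $g$ whose chart contains $v$ has measure $O(\len(v))$. Unfolding completes the proof.
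\end{proof}

\begin{proof}[Proof of Proposition \ref{gram}]
If $\bar l$ is the reverse of $l$, then $A_{\bar l,-y}=A_{l,y}$. So we may assume that $b_{\bar l,-y}=b_{l,y}$. Open the square and unfold. By this symmetry, it suffices to consider pairs of axes with $B\ge0$. The pairs with $v=v'$ contribute
$$\sum_l\len(l)\int\Big|\sum_yb_{l,y}\Psi(w-y)\Big|^2dw\ll(T+D)\|b\|^2 .$$

For $v\ne v'$ we use $w=w_v(z)$ and $w'=w_{v'}(z)$ as coordinates. In the hyperboloid model $\sinh w_v$ is a linear function. From this one finds that the angle between the gradients of $w_v$ and $w_{v'}$ has cosine $(B+\sinh w\sinh w')/(\cosh w\cosh w')$. Hence the coefficient of $b_{v,y}\overline{b_{v',y'}}$ is
$$I=\iint\frac{\Psi(w-y)\Psi(w'-y')\,\iota(w,w')\sqrt{\cosh w\cosh w'}}{\sqrt{(\cosh(w-w')-B)(\cosh(w+w')+B)}}\,dw\,dw' .$$
Here $\iota\le2$ is the number of points with coordinates $(w,w')$. It is zero where $\cosh(w-w')<B$ and locally constant where $\cosh(w-w')>B$. Put $r=|y-y'|$. We divide the terms into several cases, and in each we find an admissible $M$ in Lemma \ref{unfold}.

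\emph{Case 1: $|\cosh r-B|>\vartheta^2$.} On the support of the integrand, the factor multiplying the two functions $\Psi$ varies by $O(\vartheta^{-3}/T_1)=O(\vartheta)$. Since $\int\Psi=0$, we get $I\ll\vartheta$. Moreover $I=0$ for $B>2$. Modulo $\Gamma_v$, the axes $v'$ with $0\le B\le2$ lie in $O(\len(v))$ charts. By Lemma \ref{count}, condition (i) holds with $M\ll n\vartheta$.

From now on $|\cosh r-B|\le\vartheta^2$, so that $1/Q\ll\theta\le7\kappa^2$. Taking absolute values gives
$$I\ll\sum_{U\in\{T,T_1\}}U\int_{|u-r|\le2/U}(u^2\pm\theta^2)_+^{-1/2}\,du,$$
with the plus sign for crossing axes. Put $R_U(\theta)=U\log^+(4/(U\theta))\ll1/\theta$. Evaluating the integral, we obtain
\begin{align}
I&\ll\min\big(1/\theta,\ L/(r+\theta)\big)&&\text{for crossing axes},\label{I1}\\
I&\ll L(r+\theta)^{-1/2}(|r-\theta|+1/T)^{-1/2}&&\text{for disjoint axes},\label{I2}\\
I&\ll R_T(\theta)+R_{T_1}(\theta)&&\text{for disjoint axes and }r=0.\label{I3}
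\end{align}

\emph{Case 2: $r>0$, and either the axes cross or $|r-\theta|>r/2$.} Here $r+\theta\ll\vartheta$ and $I\ll L/(r+\theta)$. The sum over $y'$ is $O(DL^2)$. By \eqref{disc}, each $v$ forms $O(L^2Q\vartheta)$ such balanced pairs in a chart. So (ii) holds with $M\ll L^4n\vartheta$.

\emph{Case 3: $r>0$, the axes are disjoint and $|r-\theta|\le r/2$.} Here $|\cosh r-B|\asymp r|r-\theta|$, and so $|r-\theta|\ll\vartheta$. By \eqref{I2}, condition (ii) holds with
$$M\ll L\sum_{\substack{1/T\le\Delta\ll\vartheta\\ \Delta\ \mathrm{dyadic}}}\Delta^{-1/2}\|\A(\Delta)\| ,$$
where the largest norm over all charts is meant. Let $\Delta_1=Q^{1/100}\Lambda_0^{-2}$. Then $\Delta_1\le\Delta_0$ and $Q\Delta_1\le n^{1/100}$. We use Proposition \ref{tang}(a) for $\Delta>\Delta_1$ and (b) for $\Delta\le\Delta_1$. Since $13/27+1/100<0.495$, we get
$$M\ll L^3n\big(\vartheta^{1/2}+Q^{-1/200}\big)+T^{1/2}n^{0.495}\ll T+n/L .$$

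\emph{Case 4: $r=0$ and $\theta>Q^{-9/10}$.} For disjoint axes $R_T(\theta)=0$, since $T\ge Q/L$. Also $R_{T_1}(\theta)$ is $O(T_1L)$ and vanishes for $\theta>4/T_1$. By Lemma \ref{count}, these pairs satisfy (ii) with $M\ll LQ/T_1$.

For crossing axes, fix a dyadic size $\theta\ll\vartheta$ and two families in a chart, with parameters $k,\sigma$ and $k',\sigma'$. If they contain a balanced pair of this kind, then Lemma \ref{pairs}(b) and (c) show that $kk'\sigma\sigma'\ll\theta^2+\sigma^2+\sigma'^2$. Therefore
$$\frac k\sigma\cdot\frac{k'}{\sigma'}\ll Q^2\theta^2+Q .$$
By \eqref{disc}, one of the two families has $O(1+Q\theta^2)$ members in every disc of radius $O(\theta)$, and the other has $O(Q\theta)$. By \eqref{I1} and Schur's test, this block has norm
$$\ll\theta^{-1}\big(Q\theta(1+Q\theta^2)\big)^{1/2}\ll Q^{19/20}+Q\vartheta^{1/2}.$$
So (ii) holds with $M\ll L^5Q\vartheta^{1/2}$.

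\emph{Case 5: $r=0$ and $\theta\le Q^{-9/10}$.} We verify (i) with $M\ll Q/L$. Cut one period of $v$ into ten equal arcs. Consider those $v'$ whose crossing point, or common perpendicular, meets a given arc. Use the chart in which $v=(0,0)$ and the midpoint of the arc is $i$. Then $|v'|\ll\theta e^{L/20}\le Q^{-17/20}$. Lemma \ref{pairs}(a) gives $\theta\gg\sigma\sigma'$, and hence $\sigma,\sigma'\ll Q^{-2/5}$. In particular $\len(v)\gg L$.

Fix also the length class of $v'$. We claim that it contributes $O(Q^{1/2}/\sigma')$. If it contains only one such $v'$, this follows from $I\ll1/\theta$. Otherwise Lemma \ref{pairs}(d) applies to any two of them, and it shows that each has $k'\gg Q^{17/20}\sigma'$. Then $kk'\sigma\sigma'\gg Q^{-13/20}$, so Lemma \ref{pairs}(c) applies to $v$ and $v'$. By (b), all these axes are disjoint from $v$ and from each other.

Arrange those with $\alpha'>0$ in increasing order $v_1,v_2,\dots$, and let $v_0=v$. The others are treated in the same way. By Cauchy--Schwarz and Lemma \ref{pairs}(a),
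$$\theta(v,v_j)\asymp\Pi(v_0,v_j)^{1/2}\ge\sum_{i\le j}\Pi(v_{i-1},v_i)^{1/2}\gg j\sigma'Q^{-1/2}.$$
The function $R_U$ is decreasing and has integral $4$, so the claim follows from \eqref{I3}. Summing over arcs and length classes gives $O(Q)$, which is $O(\len(v)Q/L)$.

In every case $M\ll T+n/L$. This proves the proposition.
\end{proof}

\section{Proof of the Sieve Inequality}\label{secproof}
Put $T_0=Q^{1/100}$. We begin with the spectrum below $T_0$.

\begin{lemma}\label{low}
If $m\in\{0,1\}$ and $\mathbf a$ is supported on $|t|\le T_0$, then
$$\sum_{N(l)\le Q}\frac{|S_m(l,1)|^2}{\len(l)}\ll\frac QL\|\mathbf a\|_*^2 .$$
\end{lemma}

\begin{proof}
Lift $\int a\,u_m\,d\varpi$ to a function $F$ on $\Gamma\backslash G$. Then $S_m(l,1)$ is the integral of $F$ over the periodic orbit $l$ of the geodesic flow. Let $F_*$ be the average of $F$ along the flow over the times $[0,L/200]$. It has the same periods as $F$. By Cauchy--Schwarz, the sum is at most $\int|F_*|^2d\mu$, where $\mu$ is the sum of the length measures on the orbits.

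The function $F$ has a single weight and is orthogonal to the constants. By \eqref{gap}, its correlation with itself at time $\tau$ is $O(e^{-c|\tau|}\|F\|_2^2)$; see \cite{Ra,CHH}. Hence $\|F_*\|_2^2\ll\|\mathbf a\|_*^2/L$. The flow expands derivatives by at most $O(e^{|\tau|})$, so the Sobolev norm of order three satisfies $\|F_*\|_{H^3}\ll(Q^{1/200}T_0)^3\|\mathbf a\|_*$.

Let $\mathcal B\subset G$ be the ball of radius $s=Q^{-1/10}$ about the identity. By Lemma \ref{count}, the lift of $\mu$ to $G$ gives mass $O(Qs^3)$ to every $g\mathcal B$. Averaging over $g$, and using the embedding $H^3\subset C^1$ on unit balls of $G$, we obtain
$$\int|F_*|^2d\mu\ll Q\int_{\Gamma\backslash G}\sup_{h\in\mathcal B}|F_*(gh)|^2dg\ll Q\big(\|F_*\|_2^2+s^2\|F_*\|_{H^3}^2\big)\ll\frac QL\|\mathbf a\|_*^2 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $R\ll X/\delta$ and $|x_\nu^{it_j}|\le1$. So Lemma \ref{low}, applied for each $\nu$, disposes of the range $|t|\le T_0$. We may thus assume that $\mathbf a$ is supported on $T_0<|t|\le T$. Increasing $T$ if necessary, we may also assume that $T\ge Q/L$.

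Divide the points into $O(1)$ sets and absorb a factor $e^{ity_0}$ into $\mathbf a$. This replaces $\log x_\nu$ by points $y_\nu\in[\kappa^2,2\kappa^2]$ which are $1/D$-separated, where $D=\kappa^{-2}X/\delta$.

Use Fermi coordinates $(\tau,w)$ about $l$, so that the area element is $\cosh w\,d\tau\,dw$. For an eigenfunction $u_0$ put
$$V(w)=\sqrt{\cosh w}\int_0^{\len(l)}u_0(\tau,w)\,d\tau .$$
Unfolding gives $\langle u_0,A_{l,y}\rangle=(V*\Psi)(y)$. The eigenvalue equation becomes
$$V''+t^2V=\frac V{4\cosh^2w},\qquad V(0)=\hat u_0(l),\qquad V'(0)=\sqrt\lambda\,\hat u_1(l).$$
Put $U_\pm(l)=\frac12(\hat u_0(l)\mp i\operatorname{sgn}(t)\hat u_1(l))$. By variation of constants,
$$V(w)=U_+(l)e^{itw}+U_-(l)e^{-itw}+\mathcal E\qquad(|w|\le1).$$
Here and below, $\mathcal E$ is a linear combination of $\hat u_0(l)$ and $\hat u_1(l)$ whose coefficients are $O(1/|t|)$ and \emph{independent of $l$}. For $T_0<|t|\le T$ we have
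$$\widehat\Psi(t):=\int\Psi(w)e^{-itw}dw\ge\cos1-O(T_1/T_0)\ge\tfrac12 .$$
An average over translations isolates one of the two exponentials:
\begin{equation}\label{identity}
e^{ity}U_\pm(l)=\frac1{\kappa^2\widehat\Psi(t)}\int_0^{\kappa^2}e^{-its}\langle u_0,A_{l,\pm(y+s)}\rangle\,ds+\mathcal E .
\end{equation}

Both $\hat u_0$ and $\hat u_1$ are bounded linear combinations of $U_\pm$, so we may insert \eqref{identity} in \eqref{maineq}. For fixed $s$, the main term gives $\langle f_s,A_{l,\pm(y_\nu+s)}\rangle$, where
$$f_s=\int a\,e^{-its}\,\widehat\Psi(t)^{-1}u_0\,d\varpi,\qquad\|f_s\|_2\le2\|\mathbf a\|_* .$$
Apply the dual form of Proposition \ref{gram} with $Y=\{\pm(y_\nu+s)\}$. It shows that the main term contributes $O((T+DQ/L)\|\mathbf a\|_*^2)$.

For the error term, let $\Theta(U)<\infty$ be the best constant in
$$\sum_{m=0,1}\ \sum_{N(l)\le Q}\frac{|S_m(l,1)|^2}{\len(l)}\le\Theta(U)\|\mathbf a\|_*^2$$
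for coefficients supported on $T_0<|t|\le U$. We treat each $\nu$ separately, split $t$ dyadically and use Cauchy--Schwarz. The left side of \eqref{maineq} is then
\begin{equation}\label{boot}
\ll\Big(T+\frac{DQ}L+D\sum_{\substack{T_0\le U\le2T\\ U\ \mathrm{dyadic}}}\frac{\Theta(\min(U,T))}{U^2}\Big)\|\mathbf a\|_*^2 .
\end{equation}
With a single point and $\delta=X$, this gives $\Theta(T)\ll T+T_0^{-2}\Theta(T)$. So $\Theta(T)\ll T$ whenever $T\ge Q/L$. Since $\Theta$ is increasing, $\Theta(U)\ll U+Q/L$ for all $U$. Inserting this in \eqref{boot} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Constants may now depend on $\Gamma$. Put $\mathcal S(f)=\sum_{N(l)\le Q}\len(l)^{-1}|\int_lf\,ds|^2$, and let $\Delta_\HH$ be the Laplacian. Let $f_{>U}$ be the part of $f$ with $|t|>U$. Theorem \ref{main}, applied on dyadic ranges, gives
\begin{equation}\label{tail}
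\mathcal S(f_{>U})\ll(U+Q/L)\,U^{-4}\|\Delta_\HH f\|_2^2 .
\end{equation}

\emph{The term $T$.} It suffices to use one point and one fixed geodesic $l$, so we take $Q$ bounded. Let $f=\sum_{v\in l}\psi_U(w_v(z))$ with $U=cT$. Then $\int_lf\,ds\gg U$, $\|f\|_2^2\ll U$ and $\|\Delta_\HH f\|_2^2\ll U^5$. The eigenvalues below $1/4$ contribute $O(1)$ to the period. By \eqref{tail}, the part of $f$ with real $|t|\le T$ still has period $\gg U$ when $c$ is small. This gives the lower bound $T$.

\emph{The second term.} We first find $f\neq0$, with spectrum in a fixed real range $|t|\le T_*$, such that
\begin{equation}\label{lower}
\mathcal S(f)\gg(Q/L)\|f\|_2^2 .
\end{equation}
If $\Gamma$ is cocompact, take a real eigenfunction with real $t_j$. It is not a coboundary for the geodesic flow, by \cite{GK} applied to a torsion-free finite cover. By \cite[Thm 1.1]{CS}, the numbers $L^{-1/2}\int_lf\,ds$ with $Q/e<N(l)\le Q$ therefore have a non-degenerate Gaussian limit law. This implies \eqref{lower}.

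Otherwise, let $\infty$ be a cusp of width one. Let $f=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\psi(\Im(\gamma z)/H-2)$ with $H=cQ^{1/2}$. Then $\|f\|_2^2\asymp1/H$ and $\|\Delta_\HH f\|_2^2\ll1/H$. Multiply a fixed element of $\Gamma\setminus\Gamma_\infty$ by translations. This gives $\gg Q^{1/2}$ elements with distinct traces in $[\frac12Q^{1/2},Q^{1/2}]$, whose axes rise above height $3H$. By (H3) they are primitive. Each has $\int_lf\,ds\gg1$, so \eqref{lower} holds for this $f$.

We now truncate $f$. If $\lambda_j=s_j(1-s_j)$ with $s_j>1/2$, then $\langle f,u_{0,j}\rangle\ll H^{-s_j}=o(\|f\|_2)$. For $j\ge1$ these components may be removed by Theorem \ref{main}. The constant component has $\mathcal S\ll Q/H^2\ll1$. By \eqref{tail}, we may also remove the range $|t|>T_*$ for a large constant $T_*$.

Finally, take $a=X^{-it}\langle f,u_0\rangle$. For $X\le x\le(1+c/T_*)X$ we have $(x/X)^{it}=1+O(c)$. By \eqref{lower} and Theorem \ref{main}, each such $x$ satisfies
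$$\sum_{N(l)\le Q}\frac{|S_0(l,x)|^2}{\len(l)}\gg\frac QL\|\mathbf a\|_*^2 .$$
This interval contains $\gg X/\delta$ points at mutual distance greater than $\delta$, which completes the proof.
\end{proof}

\end{document}
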